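\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[draft]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\rk}{\operatorname{rk}}

\title{Heegner divisors that meet every complete curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine which Heegner divisors on an orthogonal modular variety meet every complete curve, with an error in the index of the order of the cube root of the discriminant, provided that the dimension exceeds the number of generators of the discriminant group by at least $13$. For K3 surfaces we get an exact bound. Apart from finitely many pairs $(d,D)$, every irreducible Noether--Lefschetz divisor of discriminant $D > d^2$ meets every non-isotrivial complete family of degree $2d$; and for each $d \ge 2$ this fails at $D = d^2$. We also show that these divisors are ample, with quasi-affine complement, once $D$ exceeds a constant multiple of $d^2$, and that the Noether--Lefschetz cone is generated in discriminants $O(d^{9/8+\varepsilon})$. \end{abstract}

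\maketitle

\section{Introduction}

Let $\Lambda$ be an even lattice of signature $(n,2)$ with quadratic form $Q$ and discriminant group $A = \Lambda'/\Lambda$, and let $X = \Gamma \backslash \D$ be the quotient of its Hermitian symmetric domain by the discriminant kernel. A class $\gamma \in A$ and a positive index $m \in \Z + Q(\gamma)$ determine the \textbf{primitive Heegner divisor} $$P(m,\gamma) = \sum_{\substack{v \in \gamma + \Lambda, \; Q(v) = m \\ v \; \text{primitive in} \; \Lambda'}} v^{\perp}.$$ The main example is the moduli space $\mathcal{F}_{2d}$ of quasi-polarized K3 surfaces $(S,H)$ of degree $2d$. Here the primitive Heegner divisors are the irreducible \textbf{Noether--Lefschetz divisors} $\mathcal{P}_{D,r}$, where $D = 4dm > 0$ is the discriminant and $D \equiv r^2$ mod $4d$. A surface lies on $\mathcal{P}_{D,r}$ when $H$ is the first basis vector of a primitive sublattice of $\mathrm{Pic}(S)$ with Gram matrix $$\begin{pmatrix} 2d & r \\ r & (r^2 - D)/2d \end{pmatrix}.$$ If $n \ge 3$, then $X$ contains many complete curves, since its Baily--Borel boundary has dimension at most one. We ask which Heegner divisors such a curve can avoid. \\

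The first results on this question came from automorphic products, because no complete curve avoids the divisor of a modular form of nonzero weight. Borcherds \cite{Bo1} used a product to show that the moduli space of Enriques surfaces is quasi-affine. Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS} showed in the same way that the Picard number jumps in every non-isotrivial complete family of K3 surfaces, and that in degree two some member has a $(-2)$-class orthogonal to $H$. The second statement is false for $d \ge 62$ by work of Debarre and Macr\`i \cite{DM}. Maulik \cite{Ma} and Bruinier \cite{Br2} proved that suitable infinite sets of Heegner divisors support a modular form of nonzero weight, so that every complete curve meets some member of the set. \\

For a fixed curve, Tayou \cite{Ta} found the asymptotic number of intersections with a Heegner divisor as $m \rightarrow \infty$. For a fixed lattice, Bruinier and M\"oller \cite{BM} proved that the rays spanned by the $P(m,\gamma)$ converge to the ray of the Hodge class. Since ampleness is an open condition, this implies that only finitely many $P(m,\gamma)$ miss a complete curve. These results do not say which divisors those are, or how large their index can be in terms of $\Lambda$. \\

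In this note we locate them. For a positive definite rational subspace $J$, let $t_J(\gamma)$ be the least value of $Q$ on the orthogonal projection of $\gamma + \Lambda$ to $J$, and set $$t(\gamma) = \sup_{\dim J \le 2} t_J(\gamma).$$ If $m < t(\gamma)$, then $P(m,\gamma)$ is disjoint from a special subvariety of codimension at most two and from all complete curves on it. Our main result (theorem \ref{thm:general}) is that this is essentially the only obstruction. If $A$ has $\ell$ generators and $n \ge \ell + 13$, then \emph{$P(m,\gamma)$ meets every complete curve as soon as} $$m \ge t(\gamma) + \kappa |A|^{1/3},$$ where $\kappa$ depends only on $n$. The hypothesis holds for K3 surfaces, and for the period spaces of polarized hyperk\"ahler manifolds of $\mathrm{K3}^{[N]}$ and OG10 type, in every degree. For K3 surfaces $t(\gamma)$ is typically of size $|A|$, and the method leads to an exact bound (theorem \ref{thm:K3}). There is an absolute constant $D_0$ such that $$\mathcal{P}_{D,r} \; \text{\emph{meets every complete curve in}} \; \mathcal{F}_{2d} \; \text{\emph{whenever}} \; D > \max(d^2, D_0),$$ while $\mathcal{P}_{d^2,d}$ misses a complete curve for every $d \ge 2$. The constant $D_0$ is effective. We have not computed it, and we do not know whether it can be omitted. \\

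There are two further applications. In theorem \ref{thm:ample} we show that $P(m,\gamma)$ is ample, and that its complement is quasi-affine, when $m \ge \kappa |A|$. The K3 case shows that this order of magnitude is best possible. In theorem \ref{thm:cone} we bound the generators of the cone of primitive Heegner divisors by a small power of $|A|$. This cone is polyhedral by \cite{BM}. Barros, Beri, Flapan and Williams \cite{BBFW} bounded its generators explicitly in terms of the coefficients of an auxiliary weakly holomorphic form, and computed it in low degree. \\

The proofs use the obstruction space for automorphic products. By Borcherds \cite{Bo2}, the intersection numbers of a complete curve with the Heegner divisors are the coefficients of a modular form for the Weil representation; see \cite{MP} for the case of K3 surfaces. We know nothing about this form except its constant term and a lower bound for its coefficients. One functional equation turns the lower bound into an upper bound, in the spirit of Banaszczyk's transference theorems \cite{Ba} and of the positive relation in section 3 of \cite{BM}. We improve it by grouping the terms into unary series $\sum_s q^{s^2 m} \fe_{s \gamma}$, which are the series from which Williams \cite{Wi} builds his Poincar\'e square series. Hecke's argument then estimates all coefficients, uniformly in the curve and in the lattice. The estimate is weak only if the curve lies on a Heegner divisor of very small index, and in that case we pass to the divisor, whose lattice has much smaller discriminant. The numbers $t_J(\gamma)$ with $\dim J = 1$ can already be seen in the coefficient formula of \cite{Wi}; see remark \ref{rem:square}.

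\tableofcontents

\section{Notation}

$\Lambda$ is an even lattice of signature $(n,2)$, with bilinear form $(x,y) = Q(x+y) - Q(x) - Q(y)$. The least number of generators of $A = \Lambda'/\Lambda$ is $\ell$. We always assume that $$n \ge \ell + 7,$$ and we set $k = 1 + n/2$. Vectors and sublattices of $\Lambda'$ are called primitive when they are primitive in $\Lambda'$. Our sign for the quadratic form is opposite to that of \cite{Wi}, so the representation $\rho^*$ there is the Weil representation $\rho$ here. \\

$\D$ is one of the two components of $\{[Z] \in \mathbb{P}(\Lambda \otimes \C) : (Z,Z) = 0, \; (Z,\overline{Z}) < 0\}$, and $\Gamma$ is the group of isometries of $\Lambda$ that preserve $\D$ and act trivially on $A$. A modular form of weight $w$ on $X = \Gamma \backslash \D$ is a $\Gamma$-invariant function on the cone over $\D$ that is homogeneous of degree $-w$. The Hodge class $\lambda \in \mathrm{Pic}(X)_{\Q}$ is the class of weight one; it is ample. The Heegner divisor $H(m,\gamma)$ is the sum of $v^{\perp}$ over all $v \in \gamma + \Lambda$ with $Q(v) = m$, and $P(m,\gamma)$ is the sum over the primitive ones. These are $\Gamma$-invariant divisors on $\D$ and they define classes in $\mathrm{Pic}(X)_{\Q}$. We write $V \subseteq \mathrm{Pic}(X)_{\R}$ for the span of these classes and $\lambda$. Since $\Lambda$ splits two hyperbolic planes (\cite{Ni}, corollary 1.13.5), the support of $P(m,\gamma)$ in $X$ is irreducible (\cite{BM}, section 4). \\

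We write $\e(x) = e^{2\pi i x}$ and $q = \e(\tau)$, and $\mu$ is the M\"obius function. Any quantity indexed by $(m,\gamma)$ is zero unless $m \in \Z + Q(\gamma)$. Implied constants are effective and depend only on $n$ and on the exponent $j$ of section \ref{sec:coeff}. In particular they do not depend on the lattice, the curve or the modular form.

\section{The Weil representation and the Eisenstein series}

The \textbf{Weil representation} of $Mp_2(\Z)$ acts on the basis $\fe_{\gamma}$ of $\C[A]$ by $$\rho(T) \fe_{\gamma} = \e(Q(\gamma)) \fe_{\gamma}, \quad \rho(S) \fe_{\gamma} = \frac{\e((2-n)/8)}{\sqrt{|A|}} \sum_{\beta \in A} \e(-(\gamma,\beta)) \fe_{\beta}.$$ Let $f = \sum_{\gamma} f_{\gamma} \fe_{\gamma}$ belong to the space $M_k(\rho)$ of holomorphic modular forms of weight $k$. Since $i^k \e((2-n)/8) = -1$, the $\fe_0$-component of the equation $f(-1/\tau) = \tau^k \rho(S) f(\tau)$ at $\tau = iY$ reads \begin{equation}\label{eq:S} \sum_{\gamma \in A} f_{\gamma}(iY) = -|A|^{1/2} \, Y^{-k} f_0(i/Y), \quad Y > 0. \end{equation} The minus sign will be essential.

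\begin{lem}\label{lem:gauss} (i) If $c \ge 1$, $\gcd(u,c) = 1$ and $y \in \Lambda'$, then $$\Big| \sum_{x \in \Lambda / c\Lambda} \e\Big( \frac{u Q(x) + (x,y)}{c} \Big) \Big| \le c^{(n+2+\ell)/2}.$$ (ii) If $M \in Mp_2(\Z)$ has lower left entry $c \ne 0$, then all matrix entries of $\rho(M)^{\pm 1}$ have absolute value at most $|c|^{\ell/2} |A|^{-1/2}$.
\end{lem}
\begin{proof} The square of the absolute value in (i) is at most $$\sum_{h \in \Lambda/c\Lambda} \Big| \sum_{x \in \Lambda / c\Lambda} \e\Big( \frac{u (x,h)}{c} \Big) \Big| = c^{n+2} \cdot \# \big( (\Lambda \cap c\Lambda') / c\Lambda \big).$$ The group on the right is isomorphic to the $c$-torsion of $A$, so it has at most $c^{\ell}$ elements. By Shintani's formula (\cite{Sh}; see also \cite{Wi}, proposition 3), each entry of $\rho(M)$ is, up to a factor of absolute value one, $|c|^{-(n+2)/2} |A|^{-1/2}$ times a sum as in (i). Since $\rho$ is unitary, this proves (ii).
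\end{proof}

\begin{defn} Let $f = \sum_{m,\gamma} a(m,\gamma) q^m \fe_{\gamma} \in M_k(\rho)$. Its \textbf{primitive coefficients} are $$a^*(m,\gamma) = \sum_{s \ge 1} \mu(s) \sum_{s\delta = \gamma} a(m/s^2,\delta), \quad m > 0.$$
\end{defn}

These sums are finite, and M\"obius inversion gives \begin{equation}\label{eq:prim} a(m,\gamma) = \sum_{s \ge 1} \sum_{s \delta = \gamma} a^*(m/s^2,\delta). \end{equation} The divisors $H(m,\gamma)$ and $P(m,\gamma)$ are related in the same way. \\

We write the Eisenstein series with constant term $\fe_0$ as $$E(\tau) = \fe_0 - \sum_{m > 0} \sum_{\gamma \in A} e(m,\gamma) q^m \fe_{\gamma} \in M_k(\rho),$$ and we denote the primitive coefficients of $-E$ by $e^*(m,\gamma)$.

\begin{lem}\label{lem:eis} For all $\gamma \in A$ and all positive $m \in \Z + Q(\gamma)$, $$e^*(m,\gamma) \ge \frac{1}{2} \cdot \frac{(2\pi)^k m^{n/2}}{\Gamma(k) \sqrt{|A|}}.$$
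\end{lem}
\begin{proof} The formula of Bruinier and Kuss \cite{BK}, with the product of the local densities written as a singular series, is $$e(m,\gamma) = \frac{(2\pi)^k m^{n/2}}{\Gamma(k) \sqrt{|A|}} \sum_{c=1}^{\infty} c^{-n-2} \sum_{u \in (\Z/c\Z)^{\times}} \sum_{x \in \Lambda/c\Lambda} \e\Big( \frac{u (Q(x+\gamma) - m)}{c} \Big).$$ The term $c = 1$ equals $1$. By lemma \ref{lem:gauss}, the other terms are bounded by $c^{-(n-\ell)/2} \le c^{-7/2}$, so the series lies between $3/4$ and $5/4$. There are at most $s^{\ell}$ classes $\delta$ with $s\delta = \gamma$. The claim follows from $\frac{3}{4} - \frac{5}{4} \sum_{s \ge 2} s^{\ell - n} > \frac{1}{2}$.
\end{proof}

\section{Complete curves and admissible forms}

We use Borcherds' modularity theorem (\cite{Bo2}, completed by \cite{Mc}; see also \cite{BM}, section 4) in the following form.

\begin{prop}\label{prop:modular} For every linear form $\varphi : V \rightarrow \R$, the series $$f_{\varphi} = -\varphi(\lambda) \fe_0 + \sum_{m > 0} \sum_{\gamma \in A} \varphi(H(m,\gamma)) \, q^m \fe_{\gamma}$$ belongs to $M_k(\rho)$.
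\end{prop}

The primitive coefficients of $f_{\varphi}$ are the numbers $\varphi(P(m,\gamma))$. Since $f_{\varphi}$ determines $\varphi$, the space $V$ is finite-dimensional.

\begin{lem}\label{lem:lambda} If $\varphi \ne 0$ and $\varphi(P(m,\gamma)) \ge 0$ for all $(m,\gamma)$, then $\varphi(\lambda) > 0$.
\end{lem}
\begin{proof} Otherwise all coefficients of $f_{\varphi}$ are nonnegative, and (\ref{eq:S}) forces them to vanish.
\end{proof}

\begin{defn} Let $K \subseteq \Lambda'$ be a primitive positive definite sublattice, possibly zero. Let $r_K^*(m,\gamma)$ be the number of primitive vectors $v \in K \cap (\gamma + \Lambda)$ with $Q(v) = m$. A form $f \in M_k(\rho)$ with real coefficients is \textbf{$K$-admissible} if its constant term is $-\fe_0$ and its primitive coefficients satisfy $$a^*(m,\gamma) \ge -r_K^*(m,\gamma) \quad \text{for all} \; m > 0, \; \gamma \in A.$$
\end{defn}

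For example, $-E$ is $K$-admissible for every $K$ by lemma \ref{lem:eis}.

\begin{defn} A \textbf{lifted curve} consists of a smooth connected projective curve $C$, a homomorphism $\pi_1(C) \rightarrow \Gamma$, and a nonconstant equivariant holomorphic map $z : \tilde C \rightarrow \D$ from the universal cover. Its lattice is $$K_z = \{v \in \Lambda' : \; v \perp z(\tilde C)\}.$$ We say that $z$ meets a divisor on $\D$ if $z(\tilde C)$ meets its support.
\end{defn}

Every irreducible complete curve in $X$ is the image of a lifted curve: take the normalization of a component of its preimage in $\Gamma_1 \backslash \D$, where $\Gamma_1 \subseteq \Gamma$ is torsion-free of finite index. The lattice $K_z$ is primitive and positive definite, and $\rk K_z \le n-1$ because $z$ is not constant. The group $\pi_1(C)$ acts on $K_z$ through a finite quotient. Since $\lambda$ has positive degree on $C$, we can define $$\varphi_z : V \longrightarrow \R, \quad \varphi_z(B) = \frac{\deg_C B}{\deg_C \lambda}.$$ If $\varphi_z(P(m,\gamma)) \ne 0$, then $z$ meets $P(m,\gamma)$.

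\begin{lem}\label{lem:curve} The form $f_{\varphi_z}$ is $K_z$-admissible.
\end{lem}
\begin{proof} Write $P(m,\gamma) = B_1 + B_2$, where $B_1$ collects the vectors $v$ that lie in $K_z$. Both parts are invariant under $\pi_1(C)$. The product $\prod_v (v,Z)$ over the vectors in $B_1$ is invariant under $\pi_1(C)$, it is homogeneous of degree $r^*_{K_z}(m,\gamma)$, and its divisor is $B_1$. Therefore $\mathcal{O}(B_1)$ induces a line bundle of degree $-r_{K_z}^*(m,\gamma) \deg_C \lambda$ on $C$. No component of $B_2$ contains $z(\tilde C)$, so $B_2$ induces an effective divisor on $C$.
\end{proof}

\section{Coefficients of admissible forms}\label{sec:coeff}

In this section $K \subseteq \Lambda'$ is a primitive positive definite sublattice, and $j \ge 2$ and $R \ge 1$ are real numbers such that \begin{equation}\label{eq:hyp} n > \ell + 2j + 2, \qquad \rk K \le n + 2 - j, \qquad |A| \le R^j, \qquad Q(v) \ge 1/R \; \; \text{for all} \; v \in K \smallsetminus \{0\}. \end{equation} We will show that every $K$-admissible form is close to $-E$ in indices much larger than $R$. The bounds are expressed through the function $$W(Y) = \max\Big( (R/Y)^{1/2}, \; (R/Y)^{j/2} \Big), \quad Y > 0.$$ Note that $W$ is decreasing and that \begin{equation}\label{eq:W} W(Y_1) \le (Y_2/Y_1)^{j/2} \, W(Y_2) \quad \text{for} \; Y_1 \le Y_2. \end{equation}

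\begin{lem}\label{lem:theta} For $Y \ge 1/2$, $$\sum_{v \in K} e^{-2\pi Q(v) Y} \ll 1 + (R/Y)^{j/2} \quad \text{and} \quad |A|^{1/2} \, Y^{-k} \sum_{v \in K \cap \Lambda} e^{-2\pi Q(v)/Y} \ll (R/Y)^{j/2}.$$
\end{lem}
\begin{proof} Let $x_1 \le x_2 \le \cdots$ be the successive minima of $Q$ on $K$. If exactly $i$ of them are at most $x$, then the standard lattice point estimate (see for example \cite{He}) is $$\#\{v \in K : Q(v) \le x\} \ll x^{i/2} (x_1 \cdots x_i)^{-1/2}.$$ Any positive definite sublattice $L \subseteq \Lambda'$ has determinant at least $1/|A|$, because $L \cap \Lambda$ has index at most $|A|$ in $L$ and pairs integrally with $L$. Apply this and Hadamard's inequality to the span of independent vectors with norms $x_1,\dots,x_i$. It follows that $x_1 \cdots x_i \ge 2^{-i} R^{-j}$. We also have $x_1 \cdots x_i \ge R^{-i}$. Using the first bound for $i > j$ and the second for $i \le j$, we find $$\#\{v \in K : Q(v) \le x\} \ll \big( 1 + (Rx)^{j/2} \big) (1+x)^{n/2}.$$ The first claim follows by splitting the sum into the ranges $h - 1 \le Q(v) Y < h$ with $h = 1,2,\dots$.

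All successive minima of $K \cap \Lambda$ are at least $1$, so in the same way the sum over $K \cap \Lambda$ is $O(Y^{(\rk K)/2})$. The second claim follows since $k - (\rk K)/2 \ge j/2$ and $|A| \le R^j$.
\end{proof}

\begin{lem}\label{lem:mass} The coefficients of any $K$-admissible form $f$ satisfy $$\sum_{m > 0} \sum_{\gamma \in A} |a(m,\gamma)| \, e^{-2\pi m Y} \ll W(Y) \quad \text{for} \; Y \ge 1/2.$$
\end{lem}
\begin{proof} Set $p(m,\gamma) = a^*(m,\gamma) + r_K^*(m,\gamma) \ge 0$. By (\ref{eq:prim}), $$f = -\sum_{v \in K} q^{Q(v)} \fe_{v + \Lambda} + \sum_{m > 0} \sum_{\gamma \in A} p(m,\gamma) \sum_{s \ge 1} q^{s^2 m} \fe_{s\gamma}.$$ With $\psi(x) = \sum_{s \ge 1} e^{-2\pi s^2 x}$, the sum that we have to estimate is therefore at most $$N(Y) = \sum_{m > 0} \sum_{\gamma \in A} \big( p(m,\gamma) + r_K^*(m,\gamma) \big) \psi(mY).$$ Substitute the expression for $f$ into (\ref{eq:S}). On the right-hand side, the terms involving $p$ are nonpositive and can be dropped. This leaves $$\sum_{m,\gamma} p(m,\gamma) \psi(mY) \le \sum_{v \in K} e^{-2\pi Q(v) Y} + |A|^{1/2} \, Y^{-k} \sum_{v \in K \cap \Lambda} e^{-2\pi Q(v)/Y}.$$ The contribution of $r_K^*$ to $N(Y)$ is the sum of $e^{-2\pi Q(v) Y}$ over the nonzero $v \in K$. So lemma \ref{lem:theta} gives $N(Y) \ll 1 + (R/Y)^{j/2}$. This proves the claim for $Y \le R$, and it shows that $N(R) \ll 1$.

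The function $x^{1/2} \psi(x)$ lies between two positive constant multiples of a nonincreasing function, namely the one equal to $1$ on $(0,1]$ and to $x^{1/2} e^{-2\pi(x-1)}$ on $[1,\infty)$. For $Y \ge R$ it follows that $\psi(mY) \ll (R/Y)^{1/2} \psi(mR)$, uniformly in $m > 0$. All terms of $N(Y)$ are nonnegative, so $N(Y) \ll (R/Y)^{1/2} N(R) \ll W(Y)$.
\end{proof}

\begin{prop}\label{prop:main} Assume (\ref{eq:hyp}). The primitive coefficients of any $K$-admissible form $f$ satisfy $$a^*(m,\gamma) = e^*(m,\gamma) \Big( 1 + O\big( (R/m)^{1/2} \big) \Big) \quad \text{for all} \; m \ge R, \; \gamma \in A.$$
\end{prop}
\begin{proof} Let $b(m,\gamma)$ be the coefficients of the cusp form $g = f + E$. Lemma \ref{lem:mass} applies to both $f$ and $-E$, so \begin{equation}\label{eq:g} \sum_{m,\gamma} |b(m,\gamma)| \, e^{-2\pi m Y} \ll W(Y), \quad Y \ge 1/2. \end{equation} We first show that \begin{equation}\label{eq:b} b(m,\gamma) \ll |A|^{-1/2} m^{n/2} \, W(m) \quad \text{for all} \; m \ge 2. \end{equation} Put $\tau = x + i/m$, so that $|b(m,\gamma)| \le e^{2\pi} \int_0^1 |g_{\gamma}(\tau)| \, \mathrm{d}x$. For each $x$, choose $M \in Mp_2(\Z)$ such that $$Y(x) = \mathrm{Im}(M\tau) = \frac{1}{m |c\tau + d|^2}$$ is as large as possible, where $(c,d)$ is the bottom row of $M$. Then $Y(x) \ge \sqrt{3}/2 > 1/m$, so $c \ne 0$ and we may take $c > 0$. If $Y(x) \ge Y$, then $$1 \le c \le (m/Y)^{1/2} \quad \text{and} \quad |cx + d| \le (mY)^{-1/2}.$$ In particular $Y(x) \le m$. For each $c$, the second condition confines $x \in [0,1]$ to a set of measure at most $2(mY)^{-1/2}$. Hence the set where $Y(x) \ge Y$ has measure at most $2/Y$.

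Suppose that $Y \le Y(x) < 2Y$. From $g(\tau) = (c\tau + d)^{-k} \rho(M)^{-1} g(M\tau)$, lemma \ref{lem:gauss} and (\ref{eq:g}), we get $$g_{\gamma}(\tau) \ll (mY)^{k/2} \, (m/Y)^{\ell/4} \, |A|^{-1/2} \, W(Y).$$ Now let $Y$ run through the powers of two between $1/2$ and $m$. Since $k - 1 = n/2$, we obtain \begin{align*} b(m,\gamma) &\ll |A|^{-1/2} m^{n/2} \sum_Y (Y/m)^{(n - \ell - 2)/4} \, W(Y) \\ &\le |A|^{-1/2} m^{n/2} \, W(m) \sum_Y (Y/m)^{(n - \ell - 2 - 2j)/4} \end{align*} by (\ref{eq:W}). The last exponent is positive, so the sum is bounded. This proves (\ref{eq:b}). \\

Now let $m \ge R$ and consider $b^*(m,\gamma) = \sum_s \mu(s) \sum_{s\delta = \gamma} b(m/s^2,\delta)$. By (\ref{eq:b}) and (\ref{eq:W}), the terms with $m/s^2 \ge 2$ contribute $$\ll |A|^{-1/2} m^{n/2} \, W(m) \sum_{s \ge 1} s^{\ell - n + j} \ll |A|^{-1/2} m^{n/2} (R/m)^{1/2}.$$ The remaining terms are distinct coefficients of index less than $2$. By (\ref{eq:g}) their sum is $O(W(1))$, and since $j \le n/2$, $$W(1) = R^{j/2} \le |A|^{-1/2} R^{j} \le |A|^{-1/2} R^{n/2} \le |A|^{-1/2} m^{n/2} (R/m)^{1/2}.$$ The claim follows from $a^* = e^* + b^*$ and lemma \ref{lem:eis}.
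\end{proof}

\section{The threshold for meeting every complete curve}

Let $J \subseteq \Lambda \otimes \Q$ be a positive definite subspace of dimension at most two. The lattice $\Lambda_J = \Lambda \cap J^{\perp}$ has signature $(n - \dim J, 2)$. We mark the objects attached to it with a subscript, as in $A_J$, $\D_J = \D \cap J^{\perp}$, $\Gamma_J$, $X_J$ and $P_J(m,\delta)$. Elements of $\Gamma_J$ extend to elements of $\Gamma$ by the identity on $J$, so there is a natural morphism $X_J \rightarrow X$. We decompose vectors as $$w = w_J + \pi_J(w), \quad w_J \in J, \; \; \pi_J(w) \in J^{\perp}.$$ Since $\Lambda_J$ is a direct summand of the abelian group $\Lambda$, the projection $\pi_J$ maps $\Lambda'$ onto $\Lambda_J'$.

\begin{defn} The \textbf{threshold} of $\gamma \in A$ is $$t(\gamma) = \sup_{\dim J \le 2} t_J(\gamma), \quad \text{where} \quad t_J(\gamma) = \min_{w \in \gamma + \Lambda} Q(w_J).$$
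\end{defn}

\begin{lem}\label{lem:line} Let $J = \Q v$, where $v \in \Lambda'$ is primitive and $Q(v) > 0$. Then $|A_J| = 2Q(v) |A|$, the group $A_J$ can be generated by $\ell + 1$ elements, and $$t_J(\gamma) = \min_{r \in \Z + (\gamma,v)} \frac{r^2}{4Q(v)} \le \frac{|A|}{8|A_J|}.$$
\end{lem}
\begin{proof} The kernel of $\pi_J : \Lambda' \rightarrow \Lambda_J'$ is $\Z v$, so $\det \Lambda' = (v,v) \det \Lambda_J'$. This is the first claim. The group $A_J$ is a quotient of $\Lambda'/\Lambda_J$, which is an extension of $A$ by the cyclic group $\Lambda/\Lambda_J$. Finally, $Q(w_J) = (w,v)^2/4Q(v)$, and $(\Lambda,v) = \Z$ because $v$ is primitive. We can always take $|r| \le 1/2$.
\end{proof}

\begin{rem}\label{rem:square} Let $m_0 = Q(v)$ and $\beta = v + \Lambda$. In \cite{Wi}, the coefficient of $q^m \fe_{\gamma}$ in the Poincar\'e square series of weight $k$ and index $(m_0,\beta)$ is written as a sum of Jacobi Eisenstein coefficients over all $r \in \Z + (\gamma,\beta)$ with $r^2 \le 4 m_0 m$. That sum is empty exactly when $m < t_J(\gamma)$.
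\end{rem}

\begin{lem}\label{lem:lift} Let $m \in \Z + Q(\gamma)$ and suppose that $m' = m - t_J(\gamma)$ is positive. Then there is a class $\delta \in A_J$ with $m' \in \Z + Q(\delta)$ such that the support of $P_J(m',\delta)$ is contained in the support of $P(m,\gamma)$.
\end{lem}
\begin{proof} Choose $w \in \gamma + \Lambda$ with $Q(w_J) = t_J(\gamma)$ and let $\delta$ be the class of $\pi_J(w)$. Then $Q(\delta) \equiv Q(w) - Q(w_J) \equiv m'$ mod $1$. Let $u \in \delta + \Lambda_J$ be primitive in $\Lambda_J'$ with $Q(u) = m'$. The vector $$w' = w_J + u = w + (u - \pi_J(w))$$ lies in $\gamma + \Lambda$ and has $Q(w') = m$. It is primitive because $\pi_J(w') = u$ is. Every point of $\D_J$ that is orthogonal to $u$ is orthogonal to $w'$.
\end{proof}

The next lemma removes the very short vectors from the lattice of a curve.

\begin{lem}\label{lem:descent} Suppose that $n \ge \ell + 13$. There is a constant $\kappa$, depending only on $n$, with the following property. For every lifted curve $z$, there is a positive definite rational subspace $J$ of dimension at most two such that: \\ (i) after passing to a finite cover of $C$, the map $z$ is a lifted curve for $\Lambda_J$; \\ (ii) $z$ meets $P_J(m,\delta)$ for all $\delta \in A_J$ and all $m \in \Z + Q(\delta)$ with $m \ge \kappa |A|^{1/3}$; \\ (iii) either $\dim J = 1$ and $\Lambda_J$ is unimodular, or $t_J(\gamma) \le \frac{1}{16} |A| + \frac{1}{8} |A|^{2/3}$ for all $\gamma \in A$.
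\end{lem}
\begin{proof} Put $R = 2|A|^{1/3}$. Suppose that $K_z$ contains a nonzero vector $v_1$ with $Q(v_1) < 1/R$. We may take $v_1$ to be primitive. Let $\Lambda_1 = \Lambda \cap v_1^{\perp}$, with discriminant group $A_1$. A subgroup of finite index in $\pi_1(C)$ fixes $v_1$ and acts trivially on $A_1$, so on the corresponding cover $z$ is a lifted curve for $\Lambda_1$. Repeat this step with $\Lambda_1$ in place of $\Lambda$, keeping the same number $R$, for as long as possible.

By lemma \ref{lem:line}, each step multiplies the order of the discriminant group by a factor less than $2/R = |A|^{-1/3}$. After three steps that order would be less than $1$, so there are at most two steps. Let $J$ be the span of the chosen vectors. This gives (i). \\

The lattice $\Lambda_J$ and the lattice of $z$ inside $\Lambda_J'$ satisfy (\ref{eq:hyp}) with $j = 3$. Indeed, each step lowers $n - \ell$ by at most two, so this difference is still at least $9$. The rank condition holds for every lifted curve. We have $|A_J| \le |A| \le R^3$. The last condition holds because the process has stopped. By lemmas \ref{lem:eis} and \ref{lem:curve} and proposition \ref{prop:main}, the number $\varphi_z(P_J(m,\delta))$ is positive once $m/R$ is large enough in terms of $n$. This gives (ii). \\

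If $J = 0$, then $t_J(\gamma) = 0$. If $|A_1| = 1$, then no second step is possible and we are in the first case of (iii). Suppose that $|A_1| \ge 2$. By lemma \ref{lem:line}, there is a vector $w \in \gamma + \Lambda$ whose projection to $\Q v_1$ has norm at most $|A|/16$. If there is a second vector $v_2$, we apply the same lemma to $\Lambda_1$. It lets us change $w$ by an element of $\Lambda_1$ so that its projection to $\Q v_2$ has norm at most $|A_1|/8 < |A|^{2/3}/8$. This does not affect the first projection, and $v_1 \perp v_2$, so (iii) follows.
\end{proof}

\begin{thm}\label{thm:general} Suppose that $n \ge \ell + 13$. Let $\gamma \in A$ and let $m \in \Z + Q(\gamma)$ be positive. \\ (i) If $m < t(\gamma)$, then some complete curve in $X$ is disjoint from $P(m,\gamma)$. \\ (ii) If $m \ge t(\gamma) + \kappa |A|^{1/3}$, then every complete curve in $X$ meets $P(m,\gamma)$. Here $\kappa$ is an effective constant that depends only on $n$.
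\end{thm}
\begin{proof} (i) Choose $J$ with $m < t_J(\gamma)$. Any $w \in \gamma + \Lambda$ with $Q(w) = m$ has $Q(\pi_J(w)) < 0$. The real vectors orthogonal to a point of $\D_J$ form a positive definite space, so $w^{\perp}$ does not meet $\D_J$. Therefore $P(m,\gamma)$ is disjoint from the image of $X_J$. The Baily--Borel compactification of $X_J$ is projective of dimension at least three and its boundary has dimension at most one, so a general complete intersection curve in it avoids the boundary. Its image in $X$ is the required curve.

(ii) Lift the curve and choose $J$ as in lemma \ref{lem:descent}. Then $m' = m - t_J(\gamma) \ge \kappa |A|^{1/3}$, so the lifted curve meets the divisor $P_J(m',\delta)$ of lemma \ref{lem:lift}. It therefore meets $P(m,\gamma)$.
\end{proof}

\begin{rem} The proof of (ii) only uses the subspaces $J$ produced by lemma \ref{lem:descent}, and these satisfy $t_J(\gamma) \le |A|$. Together with (i), this shows that $t(\gamma) \ll |A|$. In particular the threshold is finite.
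\end{rem}

\section{Families of K3 surfaces}

The moduli space $\mathcal{F}_{2d}$ is the variety $X$ attached to $$\Lambda = II_{18,2} \oplus \langle 2d \rangle,$$ the primitive cohomology with the sign of the intersection form reversed. Here $n = 19$ and $\ell = 1$. The group $A \cong \Z/2d\Z$ is generated by the class of a generator $v_0$ of $\langle 2d \rangle'$, and $Q(v_0) = 1/4d$. Orthogonal projection identifies $H^2(S,\Z)/\Z H$ with $\Lambda'$, and under this identification $\mathcal{P}_{D,r}$ is the support of $P(D/4d, rv_0)$; see \cite{BM}, section 4.

\begin{thm}\label{thm:K3} There is an effective absolute constant $D_0$ with the following property. \\ (i) If $D > \max(d^2,D_0)$ and $D \equiv r^2$ mod $4d$, then every complete curve in $\mathcal{F}_{2d}$ meets $\mathcal{P}_{D,r}$. \\ (ii) For every $d \ge 2$, there is a complete curve in $\mathcal{F}_{2d}$ that is disjoint from $\mathcal{P}_{d^2,d}$.
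\end{thm}
\begin{proof} (i) Put $m = D/4d$ and $\gamma = rv_0$. The assumption $D > d^2$ gives $$m > d/4 \quad \text{and} \quad m > \sqrt{D}/4 > \sqrt{D_0}/4.$$ Let $z$ be a lift of the curve and choose $J$ as in lemma \ref{lem:descent}. By lemma \ref{lem:lift}, it is enough to show that $m' = m - t_J(\gamma)$ is positive and that $z$ meets every primitive Heegner divisor of index $m'$ for $\Lambda_J$.

Suppose first that $\dim J = 1$ and that $\Lambda_J$ is unimodular. Then $t_J(\gamma) \le d/4$ by lemma \ref{lem:line}, so $m' > 0$. The modular form attached to $z$ on $\Lambda_J$ is a scalar form of weight $10$ for $SL_2(\Z)$ with constant term $-1$. There are no cusp forms of this weight, so it equals $-E$. All of its primitive coefficients are positive by lemma \ref{lem:eis}, so $z$ meets every primitive Heegner divisor for $\Lambda_J$.

In the other case of lemma \ref{lem:descent}(iii), we use $|A| = 2d < 8m$ to get $$m' \ge m - \frac{|A|}{16} - \frac{|A|^{2/3}}{8} > \frac{m - m^{2/3}}{2}.$$ If $D_0$ is large enough, this exceeds $2\kappa m^{1/3} > \kappa |A|^{1/3}$, and lemma \ref{lem:descent}(ii) applies. \\

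(ii) Take $J = \Q v_0$, so that $\Lambda_J = II_{18,2}$. A vector $w \in dv_0 + \Lambda$ has $w_J = ud v_0$ with $u$ odd. If $Q(w) = d/4$, then $Q(\pi_J(w)) = (1 - u^2) d/4 \le 0$. So $w^{\perp}$ can only meet $\D_J$ if $\pi_J(w) = 0$, that is, if $w = \pm dv_0$. These vectors are not primitive when $d \ge 2$. Hence $P(d/4,dv_0)$ is disjoint from the image of $X_J$, which contains complete curves as in the proof of theorem \ref{thm:general}.
\end{proof}

\begin{ex} Take $D = r^2$. For every integer $r > \max(d,\sqrt{D_0})$, every non-isotrivial complete family of quasi-polarized K3 surfaces of degree $2d$ has a member that carries a primitive divisor class $F$ with $F^2 = 0$ and $F \cdot H = r$.
\end{ex}

\begin{ex} The threshold depends strongly on $r$. The line $\Q v_0$ shows that $t(rv_0) \ge r^2/4d$ for $|r| \le d$, so $\mathcal{P}_{D,r}$ misses a complete curve whenever $D < r^2 \le d^2$. On the other hand $t(0) = 0$. By theorem \ref{thm:general}, for every integer $m \ge \kappa (2d)^{1/3}$, every non-isotrivial complete family has a member with a divisor class of square $-2m$ orthogonal to $H$. The families of \cite{DM} have no such member for $m = 1$.
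\end{ex}

\section{Ample Heegner divisors}

Since $X$ is not complete, positivity on complete curves does not imply ampleness. We construct sections directly instead. The following lemma is a variant of the Poincar\'e series with poles along an arrangement that were used by Looijenga \cite{Lo}.

\begin{lem}\label{lem:poincare} Let $B$ be a finite combination of primitive Heegner divisors with nonnegative rational coefficients, and let $\nu$ be its multiplicity at a point $[Z_0] \in \D$. For every rational $s > \nu$, the class $B + s\lambda$ is represented by an effective $\Q$-divisor on $X$ that does not contain the image of $[Z_0]$.
\end{lem}
\begin{proof} After scaling we can write $B = \sum_v b(v) v^{\perp}$, where $b$ is a $\Gamma$-invariant function on $\Lambda'$ with nonnegative integer values, supported on vectors of bounded positive norm. Let $\Sigma$ be the finite set of vectors $v \perp Z_0$ with $b(v) > 0$. Then $$h(Z) = \prod_{v \in \Sigma} (v,Z)^{b(v)}$$ is homogeneous of degree $\nu$, and it is an equation for $B$ near $Z_0$.

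Normalize $(Z_0,\overline{Z_0}) = -1$. We need two classical facts about the function $(Z,\overline{Z_0})$, which has no zeros on the cone over $\D$. First, $\sum_{g \in \Gamma} |(gZ,\overline{Z_0})|^{-w}$ converges locally uniformly for $w \ge 2n$; this is Poincar\'e's convergence theorem in the bounded realization of $\D$ centered at $[Z_0]$. Second, $|(gZ_0,\overline{Z_0})| \ge 1$, with equality only if $g$ lies in the finite stabilizer $\Gamma_0$ of $[Z_0]$. Let $\Gamma_{\Sigma} \supseteq \Gamma_0$ be the stabilizer of the set $\Sigma$. As $w \rightarrow \infty$ through the multiples of $2|\Gamma_0|$, the sum $$\sum_{g \in \Gamma_{\Sigma}} (gZ_0,\overline{Z_0})^{-w}$$ tends to $|\Gamma_0|$. We fix $w \ge 2n$ for which it is nonzero. For $N \ge 1$, define $$F_N(Z) = \sum_{g \in \Gamma} h(gZ)^{-N} (gZ,\overline{Z_0})^{-w}.$$

Let $U$ be a relatively compact open subset of the cone over $\D$. Only finitely many $v$ with $b(v) > 0$ satisfy $|(v,Z)| \le 1$ somewhere on $U$, since their norms are bounded and $Q$ is positive definite on the real vectors orthogonal to $Z$. Let $h_U$ be the product of $(v,Z)^{b(v)}$ over these vectors; it is an equation for $B$ on $U$. Since $$h(gZ) = \prod_{v \in g^{-1} \Sigma} (v,Z)^{b(v)},$$ the quotients $h_U(Z)/h(gZ)$ are holomorphic on $U$ and bounded uniformly in $g$. So $F_N$ is a meromorphic modular form of weight $N\nu + w$ whose poles are bounded by $NB$.

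The quotient $h(Z)/h(gZ)$ is identically $1$ for $g \in \Gamma_{\Sigma}$. For all other $g$ it vanishes at $Z_0$: after cancelling common factors, the numerator contains some $(v,Z)$ with $v \in \Sigma$, and no factor of the denominator vanishes at $Z_0$. By the choice of $w$, it follows that $h^N F_N$ is nonzero at $Z_0$. The divisor $\mathrm{div}(F_N) + NB$ is therefore effective and misses $[Z_0]$. It is algebraic by the Koecher principle, and its class is $N(B + (\nu + w/N)\lambda)$. Choose $N$ with $\nu + w/N < s$ and use the ampleness of $\lambda$ for the remaining multiple of $\lambda$.
\end{proof}

\begin{thm}\label{thm:ample} Suppose that $n \ge \ell + 7$, and let $m \in \Z + Q(\gamma)$. \\ (i) If $m \ge 2|A|$, then every complete curve $C \subseteq X$ satisfies $$P(m,\gamma) \cdot C = (\lambda \cdot C) \; e^*(m,\gamma) \Big( 1 + O\big( (|A|/m)^{1/2} \big) \Big),$$ with an implied constant that depends only on $n$. \\ (ii) There is a constant $\kappa$, depending only on $n$, such that $P(m,\gamma)$ is ample on $X$ and its complement is quasi-affine whenever $m \ge \kappa |A|$.
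\end{thm}
\begin{proof} Every $v \in \Lambda'$ has $2|A| \, Q(v) \in \Z$. So every primitive positive definite sublattice $K \subseteq \Lambda'$ satisfies (\ref{eq:hyp}) with $j = 2$ and $R = 2|A|$, and (i) follows from lemma \ref{lem:curve} and proposition \ref{prop:main}.

For (ii), choose $\kappa$ so large that proposition \ref{prop:main} gives $a^*(m,\gamma) \ge \frac{1}{2} e^*(m,\gamma)$ for every $K$ and every $K$-admissible form. Write $P = P(m,\gamma)$ and fix a rational number $\varepsilon$ with $0 < 2\varepsilon < \frac{1}{2} e^*(m,\gamma)$. Let $[Z_0] \in \D$ and $K = \Lambda' \cap Z_0^{\perp}$. Consider the convex cone $\mathcal{C} \subseteq V$ generated by $\lambda$ and by all classes $$P(m',\gamma') + r_K^*(m',\gamma') \lambda.$$ Note that $r_K^*(m',\gamma')$ is the multiplicity of $P(m',\gamma')$ at $[Z_0]$.

Let $\varphi \ne 0$ be a linear form that is nonnegative on $\mathcal{C}$. Lemma \ref{lem:lambda} excludes $\varphi(\lambda) = 0$, so we can assume $\varphi(\lambda) = 1$. Then $f_{\varphi}$ is $K$-admissible, and therefore $\varphi(P - 2\varepsilon \lambda) > 0$. By the separation theorem, $P - 2\varepsilon\lambda$ lies in $\mathcal{C}$. It is a rational class, so it is a nonnegative rational combination of finitely many generators. This means that $$P - \varepsilon \lambda = B + s\lambda$$ with $B$ and $s$ as in lemma \ref{lem:poincare}.

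Since $[Z_0]$ was arbitrary and $X$ is Noetherian, some multiple of $P - \varepsilon\lambda$ is generated by global sections. Adding the ample class $\varepsilon \lambda$ shows that $P$ is ample. On the complement of $P$, the structure sheaf is then ample, which means that the complement is quasi-affine.
\end{proof}

In particular, $\mathcal{F}_{2d} \smallsetminus \mathcal{P}_{D,r}$ is quasi-affine for $D \ge 8\kappa d^2$. By theorem \ref{thm:K3}, it contains a complete curve when $D = d^2$ and $r = d \ge 2$. We have not determined the best constant here.

\section{Application - the divisors of automorphic products}

The \textbf{Noether--Lefschetz cone} $\mathcal{N} \subseteq V$ is the convex cone generated by all $P(m,\gamma)$. It is rational polyhedral by the main theorem of \cite{BM}. Its dual consists of multiples of $0$-admissible forms, and for these the exponent $j$ can be taken much larger.

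\begin{thm}\label{thm:cone} Suppose that $n \ge \ell + 7$ and let $\theta > 2/(n - \ell - 2)$. There is a constant $\kappa$, depending only on $n$ and $\theta$, such that: \\ (i) every $P(m,\gamma)$ with $m \in \Z + Q(\gamma)$ and $m > \kappa |A|^{\theta}$ lies in the interior of $\mathcal{N}$, and it meets every irreducible complete curve that is not contained in a Heegner divisor; \\ (ii) $\mathcal{N}$ is generated by the $P(m,\gamma)$ with $m \le \kappa |A|^{\theta}$. \\ In particular, the Noether--Lefschetz cone of $\mathcal{F}_{2d}$ is generated by divisors of discriminant $O_{\varepsilon}(d^{9/8 + \varepsilon})$, for every $\varepsilon > 0$.
\end{thm}
\begin{proof} We may assume that $\theta \le 1/2$. Then (\ref{eq:hyp}) holds with $K = 0$, $j = 1/\theta$ and $R = |A|^{\theta}$. Let $\varphi \ne 0$ be nonnegative on $\mathcal{N}$. By lemma \ref{lem:lambda}, a positive multiple of $f_{\varphi}$ is $0$-admissible, so proposition \ref{prop:main} shows that $\varphi(P(m,\gamma)) > 0$ for $m > \kappa R$. Hence $P(m,\gamma)$ is an interior point. A curve that lies on no Heegner divisor has $K_z = 0$, so by lemma \ref{lem:curve} we can take $\varphi = \varphi_z$. This proves (i).

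The cone $\mathcal{N}$ contains no line, since nonzero effective divisors have positive degree on the Baily--Borel compactification. Being polyhedral, it is generated by those $P(m,\gamma)$ that span extremal rays. If $\dim V \ge 2$, these are not interior points, and (ii) follows from (i). If $\dim V = 1$, then $P(1,0)$ generates $\mathcal{N}$, and it suffices to take $\kappa \ge 1$. For $\mathcal{F}_{2d}$, any $\theta > 1/8$ is allowed, and $D = 4dm$.
\end{proof}

\begin{rem} This limits the search for holomorphic automorphic products with prescribed zeros. Suppose that such a product has weight $w$ and that its divisor is at least $B_0$, where $B_0$ is an effective combination of primitive Heegner divisors. Then $w\lambda - B_0 \in \mathcal{N}$, so $w\lambda = B_0 + B_1$ for a nonnegative rational combination $B_1$ of divisors of index at most $\kappa |A|^{\theta}$. By Bruinier's converse theorem (\cite{Br1}, theorem 5.12), some multiple $N(B_0 + B_1)$ is the divisor of a holomorphic automorphic product of weight $Nw$. So any ratio of weight to vanishing order that a holomorphic product attains along $B_0$ is also attained, or improved, by a product whose other zeros all have small index.
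\end{rem}

\end{document}
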